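\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\Rel}{\mathrm{Rel}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{theoD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homogeneous actions with finitely generated stabilizers]{A hyperbolic group acting homogeneously on the Random Graph with finitely generated stabilizers}
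\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a torsion-free hyperbolic group, linear over $\Z$, which acts faithfully and homogeneously on the Random Graph with finitely generated vertex stabilizers. The same group has such an action on a transitive free homogeneous structure if and only if this structure is computable. In particular, it has a faithful highly transitive action with finitely generated point stabilizers. Finally, we show that a finitely generated group has solvable word problem if and only if it embeds in a finitely presented group acting faithfully and homogeneously on the Random Graph with finitely generated vertex stabilizers.
\end{abstract}
\maketitle

\section*{Introduction}

An action of a group on a countable structure is \textit{homogeneous} if every isomorphism between finite substructures is realized by a group element. The \textit{Random Graph} $\Rc$ is the countable graph which contains all finite graphs and on which its automorphism group acts homogeneously. The groups acting faithfully and homogeneously on $\Rc$ are thus the dense subgroups of $\Aut(\Rc)$. On an infinite set without structure, homogeneous actions are called \textit{highly transitive}.

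Many countable dense subgroups of $\Aut(\Rc)$ are known. The first ones were free \cite{Mac86} or locally finite \cite{BM05} (see also \cite{EGLM}). Fima, Moon and Stalder \cite{FMS} began a systematic study and obtained large families of groups acting on trees with finite edge stabilizers. Surface groups, among others, were added in \cite{FLMM}. In parallel, faithful highly transitive actions were found for all countable acylindrically hyperbolic groups with trivial finite radical \cite{HO16} and for many groups acting on trees \cite{FLMS}.

These actions come from the Baire category theorem or from an infinite sequence of choices. We ask here whether a homogeneous action can be given by a finite amount of algebraic data. If $\Gamma\curvearrowright\Rc$ is homogeneous, a vertex stabilizer $\Lambda$ has three double cosets, and one of them defines the edges on $\Gamma/\Lambda$. So the graph and the action are described by finitely many words as soon as $\Gamma$ is finitely presented and $\Lambda$ is \textit{finitely generated}. This never happens for free groups or surface groups. Indeed, their finitely generated subgroups are intersections of subgroups of finite index, while a subgroup with finitely many double cosets lies in only finitely many subgroups.

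Faithful actions of finitely presented groups with finitely generated stabilizers and finitely many orbits on pairs are said to be \textit{of type} (A). They govern finite presentability of permutational wreath products \cite{Co06} and of twisted Brin--Thompson groups \cite{BZ22,Za24}, and they are at the heart of the recent proof of the Boone--Higman conjecture \cite{OA26}. Examples on infinite sets are provided by Houghton's groups, by Thompson-like groups, by automorphism groups of certain free products \cite{BFHZ} and by the affine groups of \cite{OA26}. Every hyperbolic group \textit{embeds} in a group with such an action \cite{BBMZ}. One can also pull back such an action to a hyperbolic group by the construction of Rips \cite{Ri82}, but faithfulness is then lost. To our knowledge, no hyperbolic or linear group was known to act faithfully and highly transitively with finitely generated stabilizers, and no finitely presented group at all was known to act homogeneously on $\Rc$ with finitely generated stabilizers. Our main result is the following.

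\begin{theoA}
There is a group $\Gamma$ with a finite $C'(1/6)$ presentation which acts faithfully and homogeneously on $\Rc$, with vertex stabilizers generated by six elements. The group $\Gamma$ is torsion-free, hyperbolic, and embeds in $\mathrm{GL}_n(\Z)$ for some $n$.
\end{theoA}

The group does not depend on the graph. It works for every \textit{free homogeneous structure} (Section \ref{SecStructures}) for which any finitely presented group does. These include the Henson graphs and the random hypergraphs.

\begin{theoB}
The group $\Gamma$ of Theorem A can be chosen so that, for every free homogeneous structure $\Mc$, the following are equivalent.
\begin{enumerate}
\item $\Mc$ is computable.
\item Some finitely presented group acts homogeneously on $\Mc$ with finitely generated point stabilizers.
\item $\Gamma$ acts faithfully and homogeneously on $\Mc$, with point stabilizers generated by six elements.
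\end{enumerate}
\end{theoB}

\begin{corC}
The hyperbolic linear group $\Gamma$ has a faithful highly transitive action of type {\rm(A)}. For every $n\geq2$, it has a finitely generated core-free maximal subgroup with exactly $n$ double cosets.
\end{corC}

Without hyperbolicity, the only restriction on subgroups is an algorithmic one.

\begin{theoD}
Let $\Mc$ be a computable free homogeneous structure, for instance $\Rc$. A finitely generated group has solvable word problem if and only if it embeds in a finitely presented group acting faithfully and homogeneously on $\Mc$ with finitely generated point stabilizers.
\end{theoD}

When $\Mc$ is an infinite set, Theorem D recovers \cite[Theorem 1.2]{OA26}, which provides a $2$-transitive action and implies the Boone--Higman conjecture.

To prove Theorem B, we build $\Gamma$ as an ascending HNN extension of a finitely generated group $P$. The group $P$ acts on a structure $Y$, and the stable letter acts as an embedding $j:Y\to Y$. Every isomorphism between finite substructures of $j(Y)$ is realized by $P$, so that the direct limit along $j$ is homogeneous. This requires infinitely many elements in the stabilizer. They are listed by a program, and a finitely generated subgroup of a fixed finitely presented group produces all of them. The program must know the action it is building, and we obtain it from Kleene's recursion theorem. Hyperbolicity comes from a Rips construction performed on a group which contains the \textit{result} of that construction. The Rips kernel then acts trivially on $Y$, but faithfully on the direct limit.

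Several ingredients are borrowed. An ascending HNN extension, a self-referential program and long codes ensuring termination are also the pillars of \cite{OA26}, where they are implemented with monoids, algebras and Steinberg groups. We use no result of that paper. The group $Q(P)$ of Section 3 is a variant of Higman's rope trick \cite{Hi61}, the small cancellation relators follow \cite{Ri82}, and the simulation of machines is entirely delegated to a theorem of Birget, Olshanskii, Rips and Sapir \cite{BORS}.

Section 1 collects preliminaries. In Section 2 we encode all programs in one finitely presented group. We construct $\Gamma$ in Section 3 and the set $Y$ in Section 4. Theorems A and B and Corollary C are proved in Section 5, and Theorem D in Section 6.

\section{Preliminaries}

Groups act on the left. In a group with a specified finite generating set, $|g|$ is the word length of $g$. We add a subscript when the group is not clear from the context.

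\subsection{Free homogeneous structures}\label{SecStructures}

By a \textit{structure} we mean a set with finitely many relations, each of arity at least $2$ and containing only tuples with pairwise distinct entries. Up to a change of language, this covers all structures in a finite relational language with a transitive automorphism group. Substructures are always induced, and $\Age(\Mc)$ is the class of finite structures that embed in $\Mc$. By Fra\"iss\'e's theorem, two countable homogeneous structures with the same age are isomorphic (see \cite{Mac11}).

A countably infinite homogeneous structure $\Mc$ is \textit{free homogeneous} if its age is closed under free amalgamation. This means that $A\in\Age(\Mc)$ whenever $A$ is the union of two substructures $A_1,A_2\in\Age(\Mc)$ and each tuple in a relation of $A$ lies in $A_1$ or in $A_2$. The structure $\Mc$ is \textit{computable} if it is isomorphic to a structure on $\N$ with decidable relations.

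A finite structure is \textit{irreducible} if any two distinct points occur together in a tuple of one of its relations. If two points $x,y\in A$ do not, then $A$ is a free amalgam of $A\setminus\{x\}$ and $A\setminus\{y\}$. Induction on the cardinality gives the following.

\begin{lemma}\label{LemIrr}
Let $\Mc$ be free homogeneous. If all finite irreducible substructures of a structure $Y$ belong to $\Age(\Mc)$, then $\Age(Y)\subset\Age(\Mc)$.
\end{lemma}

Throughout the paper, $C$ is the free group with basis $\{c,d\}$.

\begin{lemma}\label{LemU}
Let $\Mc$ be a computable free homogeneous structure. There is a left-invariant structure $\Uc$ on $C$, with decidable relations, such that $\Age(\Uc)=\Age(\Mc)$ and no tuple in a relation of $\Uc$ has two entries in $\langle c\rangle$.
\end{lemma}

\begin{proof}
Realize $\Mc$ on $\N$ with decidable relations. The elements $d_i=c^idc^{-i}$, $i\in\N$, form a basis $\mathcal D$ of a free subgroup. For each relation $R$, let $R^\Uc$ consist of the tuples $(\gamma d_{i_1},\dots,\gamma d_{i_r})$ with $\gamma\in C$ and $(i_1,\dots,i_r)\in R^\Mc$. For $i\neq j$, the element $d_i^{-1}d_j$ lies outside $\langle c\rangle$, and $(i,j)$ can be read from its reduced word. So two distinct points lie in at most one translate of $\mathcal D$, each translate is a copy of $\Mc$, the relations are decidable, and the last assertion holds.

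Let $x,y,z$ be distinct points, any two of which lie in a common translate of $\mathcal D$. Write $x^{-1}y=d_i^{-1}d_j$ and $y^{-1}z=d_k^{-1}d_l$. The product has length $2$ in the basis $\mathcal D$, so $j=k$ and the three points lie in one translate. Hence every irreducible substructure of $\Uc$ lies in a copy of $\Mc$, and Lemma \ref{LemIrr} applies.
\end{proof}

\subsection{HNN extensions of actions}\label{SecHNN}

Let $L<G$, let $\theta:L\to G$ be an injective homomorphism and let $G^*=\langle G,u\mid uxu^{-1}=\theta(x),\ x\in L\rangle$. We consider words whose letters are elements of $G$ or $u^{\pm1}$. A \textit{pinch} is a word $uwu^{-1}$ where $w$ represents an element of $L$, or a word $u^{-1}wu$ where $w$ represents an element of $\theta(L)$. An expression $g_0u^{\epsilon_1}g_1\cdots u^{\epsilon_l}g_l$, with $g_i\in G$ and $\epsilon_i=\pm1$, is \textit{reduced} if no $u^{\epsilon_i}g_iu^{\epsilon_{i+1}}$ is a pinch. By absorbing pinches one at a time, any word can be \textit{cut} as
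$$w_0u^{\epsilon_1}w_1\cdots u^{\epsilon_l}w_l,$$
where each subword $w_i$ is a concatenation of letters from $G$ and of pinches, and the resulting expression is reduced.

Let $Z$ be a $G$-set. Let $\alpha$ be a partial injection of $Z$, with $L$-invariant domain, such that $\alpha(xz)=\theta(x)\alpha(z)$ for $x\in L$. The \textit{extension of $Z$ along $\alpha$} is the $G^*$-set $Z^*$ obtained from the induced set $G^*\times_GZ$ by identifying $(gu,z)$ with $(g,\alpha(z))$, for all $g\in G^*$ and all $z$ in the domain of $\alpha$.

\begin{lemma}\label{LemGlue}
The following holds.
\begin{enumerate}
\item $Z$ embeds in $Z^*$. If $g=g_0u^{\epsilon_1}g_1\cdots u^{\epsilon_l}g_l$ is reduced and $z\in Z$, then $gz\in Z$ if and only if $g_0\alpha^{\epsilon_1}g_1\cdots\alpha^{\epsilon_l}g_lz$ is defined. The two points are then equal.
\item Suppose that $Z=Go$, that the domain of $\alpha$ is the union of the $L$-orbits of some points $a_io$, and that $\alpha(a_io)=a_i'o$, where $a_i,a_i'\in G$. Then $Z^*=G^*o$, and the stabilizer of $o$ in $G^*$ is generated by its stabilizer in $G$ and the elements $a_i'^{-1}ua_i$.
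\item Let $w_1,\dots,w_r$ be words and let $y_i\in w_iZ$. If any two of the $y_i$ lie in a common translate of $Z$, then all of them lie in $wZ$, for some prefix $w$ of one of the $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. The induced set is a disjoint union of copies of $Z$, indexed by the vertices $gG$ of the Bass--Serre tree. The edge from $gG$ to $guG$ corresponds to the coset $g\theta(L)$. By equivariance, the partial bijection $(gu,z)\mapsto(g,\alpha(z))$ depends only on this coset. Thus each edge carries one partial bijection, and two points are identified exactly when the composition along the geodesic between their copies sends one to the other. A reduced expression of $g$ describes the geodesic from $G$ to $gG$, whence the formula.

$(2)$. The subgroup $H$ generated by these elements fixes $o$. Conversely, the map $go\mapsto gH$ from $Z$ to $G^*/H$ extends equivariantly to the induced set and respects the identifications.

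$(3)$. The vertices whose copy contains $y_i$ span a subtree $T_i$, and $w_iG\in T_i$. These subtrees meet pairwise, so they have a common vertex $v$. The projections of the vertex $G$ to the $T_i$ all lie on $[G,v]$, and the farthest one belongs to every $T_i$. If it is the projection to $T_i$, it lies on $[G,w_iG]$. It is therefore visited by the path traced by the prefixes of $w_i$.
\end{proof}

\subsection{Three classical results}

\begin{theorem}[{\cite[Theorem 1.1]{BORS}}]\label{ThmBORS}
Every finitely generated group $D$ with solvable word problem embeds in a finitely presented group $B$ with solvable word problem, in such a way that $|g|_D\leq N_0|g|_B$ for some integer $N_0$ and all $g\in D$.
\end{theorem}

More precisely, if $T$ bounds the time needed to solve the word problem of $D$ and $T^4$ is superadditive, then \cite{BORS} gives an undistorted embedding in a finitely presented group $B$ with an isoperimetric function equivalent to $n^2T(n^2)^4$. Taking $T$ computable makes the word problem of $B$ solvable.

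\begin{theorem}\label{ThmSC}
A group with a finite $C'(1/6)$ presentation in which no relator is a proper power is torsion-free and hyperbolic, has solvable word problem, and embeds in some $\mathrm{GL}_n(\Z)$.
\end{theorem}

The first assertions follow from \cite[Chapter V]{LS}, and the last one from \cite{Wi04,Ag13,HW08}. Finally, let $(W_e)_{e\in\N}$ be the standard numbering of the recursively enumerable subsets of $\N$.

\begin{theorem}[Kleene, see {\cite[Chapter II]{So87}}]\label{ThmKleene}
If $V\subset\N^2$ is recursively enumerable, there is $e\in\N$ such that $W_e=\{x:(e,x)\in V\}$.
\end{theorem}

\section{Encoding programs in a finitely presented group}

For $k\geq1$, let $F=F^{(k)}$ be the free group with basis $\hat c,\hat d,\hat h,\hat s_1,\dots,\hat s_k$. A \textit{request} is a finite list of pairs $(v_i,v_i')$ of reduced words in $\hat s_1,\dots,\hat s_k$, where the $v_i$ are pairwise distinct and the $v_i'$ are pairwise distinct. It will later ask for one group element sending the point named by $v_i$ to the point named by $v_i'$, for all $i$.

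We code requests by natural numbers, effectively in $k$, and view $W_e$ as a set of requests. We slow down its enumeration so that, at each time $m\geq1$, at most one request appears and all its words have length at most $m$. We say that $e$ \textit{issues} this request \textit{at time $m$}. What happens at time $m$ is computable from $(k,e,m)$. Let $K_e=K_{k,e}<F$ be generated by the elements
\begin{equation}\label{EqLoops}
v_i'^{-1}\,\hat c^{-m}\,\hat h\,\hat c^{m}\,v_i,
\end{equation}
where $m\geq1$ and $(v_i,v_i')$ is a pair of the request issued at time $m$. The time stamp $m$ has the following effect.

\begin{lemma}\label{LemK}
Membership in $K_{k,e}$ is decidable, uniformly in $(k,e)$.
\end{lemma}

\begin{proof}
Consider a product of elements \eqref{EqLoops} and their inverses in which no factor is followed by its inverse. Between two consecutive letters $\hat h^{\pm1}$ of opposite signs stands a word $\hat c^mvw^{-1}\hat c^{-m'}$, where $v,w$ are both first entries or both second entries of pairs issued at times $m,m'$. It is trivial only if $m=m'$ and $v=w$, which would make the two factors mutually inverse. So no letter $\hat h^{\pm1}$ cancels. Moreover, the time of a factor is the exponent sum of $\hat c$ to the right of its letter $\hat h^{\pm1}$. Hence an element of $K_e$ of length $n$ is a product of at most $n$ factors with times at most $n$. These products can be listed.
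\end{proof}

In the next statement it is important that $B$ is chosen before $k$ and $e$.

\begin{proposition}\label{PropB}
Let $G$ be a finitely generated group with solvable word problem. There is a finitely presented group $B>G$, with solvable word problem, such that for every $k$ there are an embedding $F=F^{(k)}<B$ and $2$-generated subgroups $\Sigma_e<B$, $e\in\N$, with the following properties.
\begin{enumerate}
\item $|f|_F\leq|f|_B/100$ for all $f\in F$.
\item $\Sigma_e\cap F=K_e$.
\item If $b\in F\Sigma_e$, then $b\Sigma_e=f\Sigma_e$ for some $f\in F$ with $|f|_F\leq|b|_B/100$.
\item Membership in $F$, in $\Sigma_e$ and in $F\Sigma_e$ is decidable, uniformly in $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\F_2=\langle x,y\rangle<\F_3=\langle x,y,z\rangle$ be free groups. For $N\geq1$, let $\eta_{k,N}:F^{(k)}\to\F_2$ send the $i$-th basis element to $x^iy^Nx^{-i}$. No letter $y$ cancels in the image of a reduced word, so $|\eta_{k,N}(f)|\geq N|f|$.

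Number the triples $(k,N,e)$ effectively by the integers $n\in\Z$, and put $L_n=\eta_{k,N}(K_{k,e})$. The normal closure of $\F_2$ in $\F_3$ is the free product of the groups $z^n\F_2z^{-n}$. Let $L$ be generated by the subgroups $z^nL_nz^{-n}$. By Lemma \ref{LemK} and the normal form in a free product, membership in $L$ is decidable. By Britton's lemma, the finitely generated group
$$D=\langle\F_3,\sigma\mid\sigma g\sigma^{-1}=g,\ g\in L\rangle\times G$$
has solvable word problem. Let $B$ and $N_0$ be given by Theorem \ref{ThmBORS}, and put $N=100N_0$.

Given $k$, identify $F$ with its image under $\eta_{k,N}$. Given $e$, let $n$ be the number of $(k,N,e)$, so that $L_n=K_e$, and put
$$\sigma_e=z^{-n}\sigma z^n,\qquad\Sigma_e=\sigma_e\F_2\sigma_e^{-1}.$$

$(1)$. The retractions $D\to\F_3\to\F_2$ which kill the other generators do not increase lengths. Hence $|g|_{\F_2}\leq N_0|g|_B$ for $g\in\F_2$, and $(1)$ follows.

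$(2)$. For $g\in\F_2$ we have $\sigma_eg\sigma_e^{-1}=z^{-n}\sigma(z^ngz^{-n})\sigma^{-1}z^n$. If $g\in L_n$, this element equals $g$. Otherwise the expression is reduced, and the element is not in $\F_3$.

$(3)$. Write $b=f\sigma_eg\sigma_e^{-1}$ with $f\in F$ and $g\in\F_2$. If $g\in L_n$, then $b\in F$ and we use $(1)$. Otherwise $b$ has a reduced expression beginning with $(fz^{-n})\sigma$. Take a shortest word for $b$ in $D$; it has no letter from $G$. Cut it as in Section \ref{SecHNN}. By the normal form theorem, the first subword represents some $v\in fz^{-n}L$, and $|v|_{\F_3}\leq|b|_D$. Let $f'$ be the image of $vz^n\in f\,z^{-n}Lz^n$ under the retraction of the free product of the $z^i\F_2z^{-i}$ onto its factor $\F_2$. Then $f'\in fL_n=fK_e$, so $f'\in F$ and $f'\Sigma_e=b\Sigma_e$. A word for $f'$ is obtained by deleting letters from a word for $v$. Therefore $N|f'|_F\leq|b|_D\leq N_0|b|_B$.

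$(4)$. By the length estimates, membership in $F$ and in $\F_2$ is decided by a finite search. Next, $b\in\Sigma_e$ if and only if $\sigma_e^{-1}b\sigma_e\in\F_2$. The case of $F\Sigma_e$ follows from $(3)$.
\end{proof}

\section{Construction of the hyperbolic group}

Let $B=\langle A_B\mid\Rel_B\rangle$ be a finite presentation of the group given by Proposition \ref{PropB} for $G=\{1\}$. With new letters $u,\xi_1,\xi_2$, put
$$A=A_B\cup\{u\},\qquad S=A\cup\{\xi_1,\xi_2\},\qquad k=|S|.$$
We fix the corresponding subgroups $F$ and $\Sigma_e$ of $B$, and we write the basis of $F$ as $(\hat x)_{x\in S\cup\{c,d,h\}}$.

\subsection{The group $Q(P)$}

For any group $P$ generated by $S$, let
$$E=(P\times C)*\langle h\rangle,$$
and let $\iota:P\to E$ be the inclusion. We use $\iota(S)\cup\{c,d,h\}$ as generating set of $E$. Define $\pi:F\to E$ by $\pi(\hat s)=\iota(s)$ for $s\in S$, and $\pi(\hat x)=x$ for $x\in\{c,d,h\}$. The map $\theta(f)=(f,\pi(f))$ embeds $F$ in $B\times E$, so we can form the HNN extension
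$$Q(P)=\langle B\times E,\,u\mid u(f,1)u^{-1}=(f,\pi(f)),\ f\in F\rangle.$$
We view $B$ and $E$ as subgroups of $Q(P)$. In particular, $\iota:P\to Q(P)$ is injective.

Write each $\hat x$ as a reduced word on $A_B$, and let $\omega_x=\hat x^{-1}u\hat xu^{-1}$. This word on $A$ does not depend on $P$, and it represents $\pi(\hat x)$. Let $\Rel_0$ be the finite set of freely reduced words formed by $\Rel_B$ and the commutators
$$[a,\omega_x]\quad(a\in A_B,\ x\in S\cup\{c,d,h\}),\qquad[\omega_s,\omega_c],\ [\omega_s,\omega_d]\quad(s\in S).$$
Denote by $\omega$ the substitution $s\mapsto\omega_s$, $s\in S$. Eliminating the generators of $E$, we obtain:
\begin{equation}\label{EqQ}
\text{if }P=\langle S\mid\Rel\rangle,\text{ then }Q(P)=\langle A\mid\Rel_0\cup\omega(\Rel)\rangle.
\end{equation}

\subsection{A Rips construction containing its own result}

Let $\Gamma$ be generated by $S$ and a letter $t$, subject to the following finitely many relations:
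\begin{align}
r&=V_r&&(r\in\Rel_0),\label{Rel1}\\
a^{\epsilon}\xi_ia^{-\epsilon}&=V_{a,\epsilon,i}&&(a\in A,\ \epsilon=\pm1,\ i=1,2),\label{Rel2}\\
tst^{-1}&=\omega_sV_s&&(s\in S).\label{Rel3}
\end{align}
Here we number the relations from $1$, and the word $V$ of the $n$-th one is
$$\xi_1\xi_2^{n\ell+1}\,\xi_1\xi_2^{n\ell+2}\cdots\xi_1\xi_2^{n\ell+\ell}.$$
Each subword $\xi_1\xi_2^i\xi_1$ of these words occurs at a single place in the presentation. Hence no relator is a proper power, and pieces have length $O(\ell)$ as $\ell\to\infty$. The relators are cyclically reduced and have length at least $\ell^2$. We fix $\ell$ so large that $C'(1/6)$ holds. Then Theorem \ref{ThmSC} applies to $\Gamma$.

Let $\varphi$ be the substitution $s\mapsto\omega_sV_s$. Let $\Rel_1$ be the set of relators \eqref{Rel1} and \eqref{Rel2}, and put
$$\Rel_\infty=\bigcup_{m\geq0}\varphi^m(\Rel_1),\qquad P=\langle S\mid\Rel_\infty\rangle,\qquad Q=Q(P).$$
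The substitution $\varphi$ induces an endomorphism of $P$, still denoted by $\varphi$.

\begin{proposition}\label{PropP}
The following holds.
\begin{enumerate}
\item There is a surjection $\rho:P\to Q$ with $\rho(a)=a$ for $a\in A$. Its kernel is generated, as a group, by $S\setminus A$.
\item $\rho\circ\varphi=\iota$.
\item $\varphi$ is injective and $\Gamma=\langle P,t\mid tpt^{-1}=\varphi(p),\ p\in P\rangle$.
\item $P$ has solvable word problem.
\end{enumerate}
\end{proposition}

\begin{proof}
The subgroup $\langle\xi_1,\xi_2\rangle$ is normal in $P$ by \eqref{Rel2}. Deleting $\xi_1,\xi_2$ turns $\Rel_1$ into $\Rel_0$ and some freely trivial words. It turns $\varphi(w)$ into $\omega(w)$, for every word $w$ on $S$. Since $\Rel_\infty=\Rel_1\cup\varphi(\Rel_\infty)$, we get
$$P/\langle\xi_1,\xi_2\rangle=\langle A\mid\Rel_0\cup\omega(\Rel_\infty)\rangle,$$
which is $Q$ by \eqref{EqQ}. This proves $(1)$, and $\rho(\varphi(s))=\omega_s=\iota(s)$ proves $(2)$. As $\iota$ is injective, so is $\varphi$. The relators $\Rel_\infty$ follow from \eqref{Rel1}--\eqref{Rel3}, which gives $(3)$. In particular $P$ embeds in $\Gamma$, whence $(4)$.
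\end{proof}

The construction of the actions will use no property of $P$ and $\Gamma$ other than Proposition \ref{PropP}.

\subsection{Lengths}

Give weight $1$ to the letters of $A$ and weight $100$ to the generators of $E$. For $q\in Q$, let $\|q\|$ be the least weight of a word representing $q$. Let $\kappa:Q\to B$ be the retraction which kills $E$ and $u$. For $p\in P$, $g\in E$ and $q\in Q$, we have
$$\|\rho(p)\|\leq|p|,\qquad\|g\|\leq100|g|,\qquad|\kappa(q)|\leq\|q\|.$$

\begin{lemma}\label{LemNF}
The group $Q$ has solvable word problem. For $q\in Q$, one can compute a reduced expression $q=(b_0,g_0)u^{\epsilon_1}(b_1,g_1)\cdots u^{\epsilon_l}(b_l,g_l)$ with $\sum|b_i|\leq\|q\|$ and $\sum|g_i|\leq\|q\|/100$.
\end{lemma}

\begin{proof}
Cut a word of weight $n$ as in Section \ref{SecHNN}. At each stage, a subword $w_i$ represents an element $(b_i,g_i)$ with $b_i=\kappa(w_i)$, so $|b_i|$ is at most the weight of $w_i$. A pinch $w$ in $w_i$ represents $(f,1)$ or $(f,\pi(f))$, where $f=\kappa(w)\in F$. By Proposition \ref{PropB} (1), $|f|_F$ is at most one hundredth of the weight of $w$. So each letter or pinch contributes to $g_i$ an explicit word whose length is at most one hundredth of its weight.

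To continue cutting, we must decide whether $(b_i,g_i)$ lies in $F\times\{1\}$ or in $\theta(F)$. We first decide whether $b_i\in F$, and then compare $g_i$ with $1$ or with $\pi(b_i)$. This is an instance of the word problem of $E$ of length at most $n/50$, and it is solvable by Proposition \ref{PropP} (4). Britton's lemma now solves the word problem of $Q$. We can then find a word of least weight for $q$ and cut it.
\end{proof}

We view $E$ as the HNN extension of $P\times C$ over the trivial subgroup, with stable letter $h$. For $g\in E$, one can likewise compute a reduced expression
\begin{equation}\label{EqNFE}
g=(p_0,\delta_0)h^{\epsilon_1}(p_1,\delta_1)\cdots h^{\epsilon_l}(p_l,\delta_l)\quad\text{with}\quad\sum(|p_i|+|\delta_i|)\leq|g|.
\end{equation}

\section{An action containing a copy of itself}

Fix $e\in\N$ and write $\Sigma=\Sigma_e$. We read the words of a request as words on $S$, hence as elements of $P$. For a subgroup $H<P$, put
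$$\Psi(H)=\rho^{-1}\big(\langle\Sigma,\iota(H),u\rangle\big)<P.$$
Our aim is to understand the least fixed point of $\Psi$.

\subsection{Admissible subgroups}\label{SecAdm}

A subgroup $H<P$ is \textit{admissible} if, in every request issued by $e$, the cosets $v_iH$ are pairwise distinct and the cosets $v_i'H$ are pairwise distinct. For such an $H$ we describe $P/\Psi(H)$ in two steps.

First, $P\times C$ acts on $Z_0=(P/H)\times C$, with base point $o=(H,1)$. By admissibility, the formula
$$\alpha(v_iH,c^m)=(v_i'H,c^m)\qquad((v_i,v_i')\text{ a pair issued at time }m)$$
defines a partial injection of $Z_0$. Let $Z$ be the extension of $Z_0$ along $\alpha$. It is a transitive $E$-set. By Lemma \ref{LemGlue} (2) and \eqref{EqLoops}, the stabilizer of $o$ is generated by $\iota(H)$ and $\pi(K_e)$.

Second, $B\times E$ acts on $Z_1=(B/\Sigma)\times Z$, and we identify $Z$ with $\{\Sigma\}\times Z$. Since $\Sigma\cap F=K_e$ and $\pi(K_e)$ fixes $o$, the formula
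$$\beta(f\Sigma,o)=(f\Sigma,\pi(f)o)\qquad(f\in F)$$
defines a partial injection of $Z_1$, equivariant with respect to $\theta$. Let $Y_H$ be the extension of $Z_1$ along $\beta$. It is a transitive $Q$-set, and
$$o\in Z_0\subset Z\subset Z_1\subset Y_H.$$
The stabilizer of $o$ in $Q$ is generated by $\Sigma$, $\iota(H)$, $\pi(K_e)$ and $u$. Now $\pi(f)=f^{-1}ufu^{-1}$ for $f\in K_e\subset\Sigma$, so \textit{the generators $\pi(K_e)$ are redundant}. Thus, when $P$ acts through $\rho$, the set $Y_H$ is isomorphic to $P/\Psi(H)$.

A \textit{test} is a finite, possibly empty, family of finite subsets of $P$. A subset of $P$ \textit{passes} the test if it contains a member of the family. The \textit{radius} of a test is the largest length of an element involved, or $0$ if there is none. Passing finitely many tests of radius at most $n$ amounts to passing one such test.

\begin{lemma}\label{LemTest}
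The following holds, with tests that do not depend on the admissible subgroup $H$.
\begin{enumerate}
\item From $e$ and $g\in E$, one can compute a test of radius at most $3|g|$ which $H$ passes if and only if $go=o$. Moreover, if $go\in Z_0$, then $go=(pH,\gamma)$ with $|p|\leq2|g|$ and $|\gamma|\leq|g|$.
\item From $e$ and $q\in Q$, one can compute a test of radius at most $9\|q\|/100$ which $H$ passes if and only if $qo=o$. Moreover, if $qo\in Z_1$, then $qo=(\kappa(q)\Sigma,go)$ with $g\in E$ and $|g|\leq2\|q\|/100$.
\end{enumerate}
The tests are defined, and satisfy these bounds, for every $e$.
\end{lemma}

\begin{proof}
$(1)$. Take the expression \eqref{EqNFE} and put $\gamma_i=\delta_i\cdots\delta_l$. The map $\alpha$ preserves the $C$-coordinate. By Lemma \ref{LemGlue} (1), we have $go\in Z_0$ if and only if the following holds. For $1\leq i\leq l$, one has $\gamma_i=c^{m_i}$, a request is issued at time $m_i$, and one can choose a pair $(a_i,a_i')$ in this request, read backwards if $\epsilon_i=-1$, so that
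$$a_i^{-1}p_ia_{i+1}'\in H\quad(1\leq i\leq l),\qquad\text{where }a'_{l+1}=1.$$
In this case $go=(p_0a_1'H,\gamma_0)$, which equals $o$ if and only if $\gamma_0=1$ and $p_0a_1'\in H$. The finitely many choices of pairs can be listed, and $|a_i|,|a_i'|\leq m_i\leq|g|$. Both assertions follow.

$(2)$. Take the expression of Lemma \ref{LemNF} and put $b_i'=b_i\cdots b_l$, so that $|b_i'|\leq\|q\|$ and $b_0'=\kappa(q)$. The map $\beta$ preserves the $B/\Sigma$-coordinate. If $b_i'\notin F\Sigma$ for some $i\geq1$, then $qo\notin Z_1$ and we take the empty test. Otherwise, by Proposition \ref{PropB}, we can compute for $i\geq1$ an element $f_i\in F$ with $b_i'\Sigma=f_i\Sigma$ and $|f_i|_F\leq\|q\|/100$. Let $(a_i,a_i')$ be $(1,\pi(f_i))$ if $\epsilon_i=1$, and $(\pi(f_i),1)$ if $\epsilon_i=-1$. Put $a'_{l+1}=1$.

By Lemma \ref{LemGlue} (1), we have $qo\in Z_1$ if and only if $a_i^{-1}g_ia_{i+1}'$ fixes $o$ for $1\leq i\leq l$. In this case $qo=(\kappa(q)\Sigma,g_0a_1'o)$, which equals $o$ if and only if $\kappa(q)\in\Sigma$ and $g_0a_1'$ fixes $o$. The condition on $\kappa(q)$ is decidable. The other conditions concern elements of $E$ of length at most $3\|q\|/100$, and we apply $(1)$ to them.
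\end{proof}

\subsection{The fixed point}

For every $e$, we define a subset $\Omega_e\subset P$ by induction on the length. It contains $1$, and it contains $p\neq1$ if and only if it passes the test attached to $\rho(p)$ in Lemma \ref{LemTest} (2). This test has radius less than $|p|$. So $\Omega_e$ is well defined, and it is \textit{decidable, uniformly in $e$}. In general it need not be a subgroup.

We call $e$ \textit{separating} if, in every request issued by $e$, one has $v_i^{-1}v_j\notin\Omega_e$ and $v_i'^{-1}v_j'\notin\Omega_e$ for all $i\neq j$.

\begin{proposition}\label{PropFix}
If $e$ is separating, then $\Omega_e$ is an admissible subgroup and $\Psi(\Omega_e)=\Omega_e$. Moreover, $\Omega_e=\bigcup_nH_n$, where $H_0=\{1\}$ and $H_{n+1}=\Psi(H_n)$.
\end{proposition}

\begin{proof}
The map $\Psi$ is monotone and commutes with increasing unions. So the $H_n$ increase, and their union $H$ satisfies $\Psi(H)=H$. By hypothesis, every subgroup contained in $\Omega_e$ is admissible. Suppose that $H_n\subset\Omega_e$ and let $1\neq p\in H_{n+1}$. By Lemma \ref{LemTest}, $H_n$ passes the test attached to $\rho(p)$. Then so does the larger set $\Omega_e$, and $p\in\Omega_e$. By induction $H\subset\Omega_e$, so $H$ is admissible.

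It follows that $p\in H=\Psi(H)$ if and only if $H$ passes the test attached to $\rho(p)$. Thus $H$ and $\Omega_e$ satisfy the same recursion on the length, and they are equal.
\end{proof}

Assume now that $e$ is separating, and take $H=\Omega_e$ in Section \ref{SecAdm}. Put $Y=Y_{\Omega_e}$, and write $p\cdot y=\rho(p)y$ for $p\in P$ and $y\in Y$. By Proposition \ref{PropFix}, the map $p\Omega_e\mapsto p\cdot o$ identifies $P/\Omega_e$ with $Y$. Hence the subset $Z_0$ of $Y$ is a copy of $Y\times C$. We denote its points by $[y,\gamma]$, so that $[p\cdot o,\gamma]=\iota(p)\gamma o$. In particular, the map
\begin{equation}\label{Eqj}
j:Y\to Y,\quad j(y)=[y,1],\qquad\text{satisfies}\qquad j(p\cdot o)=\varphi(p)\cdot o.
\end{equation}
It is injective and not surjective.

\begin{lemma}\label{LemShort}
The following holds.
\begin{enumerate}
\item If $q\in Q$ sends two distinct points of $Z$ into $Z$, then $q$ acts on $Z$ as some $g\in E$ with $|g|\leq\|q\|/100$.
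\item Let $r\geq2$ and let $p_1,\dots,p_r\in P$ have length at most $n$. Suppose that the points $p_i\cdot o$ are distinct, and that any two of them lie in a common $Q$-translate of $Z_0$. Then there are $q\in Q$ and $(w_i,\gamma_i)\in P\times C$ such that, for all $i$,
$$p_i\cdot o=q[w_i\cdot o,\gamma_i],\qquad\|q\|\leq7n,\qquad|w_i|,|\gamma_i|\leq n/2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. The domain and the range of $\beta$ meet each set $\{b\Sigma\}\times Z$ in at most one point. By Lemma \ref{LemGlue} (1), a reduced expression of $q$ contains no letter $u^{\pm1}$. So $q=(b,g)$ with $b\in\Sigma$, and Lemma \ref{LemNF} gives the bound.

$(2)$. By Lemma \ref{LemGlue} (3), there is $q_1$ with $\|q_1\|\leq n$ such that all the points $q_1^{-1}\rho(p_i)o$ lie in $Z_1$. By Lemma \ref{LemTest} (2), they can be written $(b_i\Sigma,g_io)$ with $|b_i|\leq2n$ and $|g_i|\leq4n/100$. The map $Y\to B/\Sigma$, $qo\mapsto\kappa(q)\Sigma$, is well defined and is constant on each translate of $Z$. So the cosets $b_i\Sigma$ coincide, and $p_i\cdot o=q_1b_1g_io$.

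Any two of the points $g_io\in Z$ lie in a common $Q$-translate of $Z_0$, hence in a common $E$-translate by $(1)$. Lemma \ref{LemGlue} (3), applied to $E$, gives $g\in E$ with $|g|\leq4n/100$ and $g^{-1}g_io\in Z_0$ for all $i$. By Lemma \ref{LemTest} (1), $g^{-1}g_io=[w_i\cdot o,\gamma_i]$ with $|w_i|,|\gamma_i|\leq16n/100$. Take $q=q_1b_1g$; then $\|q\|\leq n+2n+4n$.
\end{proof}

\section{Homogeneous actions of the hyperbolic group}

Let $\Mc$ be a computable free homogeneous structure, and let $\Uc$ be given by Lemma \ref{LemU}. In this section we prove the following result.

\begin{theorem}\label{ThmMain}
The group $\Gamma$ acts faithfully and homogeneously on $\Mc$, with point stabilizers generated by $4+|S\setminus A|$ elements.
\end{theorem}

\subsection{Choice of the program}

Let $e\in\N$ be arbitrary for the moment. Choose a computable set-theoretic section $q\mapsto\tilde q$ of $\rho$. For $q,q'\in Q$, write $q\equiv q'$ if $\tilde q^{-1}\tilde q'\in\Omega_e$. When $e$ is separating, this means that $qo=q'o$.

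\begin{definition}\label{DefR}
For each relation symbol $R$, of arity $r$, we define $R_e\subset P^r$ by induction on the largest length of an entry. A tuple $(w_i,\gamma_i)_{1\leq i\leq r}$ of elements of $P\times C$ is \textit{good} if it is of one of the following two kinds:
\begin{itemize}
\item a \textit{good row}: $\gamma_1=\dots=\gamma_r$ and $(w_1,\dots,w_r)\in R_e$;
\item a \textit{good column}: $\rho(w_i)\equiv\rho(w_1)$ for all $i$, and $(\gamma_1,\dots,\gamma_r)\in R^\Uc$.
\end{itemize}
Let $n=\max|p_i|$. Then $(p_1,\dots,p_r)\in R_e$ if and only if $n\geq1$, $\rho(p_i)\not\equiv\rho(p_{i'})$ for $i\neq i'$, and there are $q\in Q$ and a good tuple $(w_i,\gamma_i)$ such that, for all $i$,
$$\rho(p_i)\equiv q\,\iota(w_i)\gamma_i,\qquad\|q\|\leq7n,\qquad|w_i|,|\gamma_i|\leq n/2.$$
\end{definition}

This is a finite search involving only shorter tuples. So $R_e$ is decidable, uniformly in $e$.

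Call a request \textit{$e$-correct} if $v_i^{-1}v_j\notin\Omega_e$ and $v_i'^{-1}v_j'\notin\Omega_e$ for $i\neq j$, and if, for every $R$ and all indices $i_1,\dots,i_r$,
$$(v_{i_1},\dots,v_{i_r})\in R_e\iff(v'_{i_1},\dots,v'_{i_r})\in R_e.$$
This is a decidable property of $e$ and of the request. By Theorem \ref{ThmKleene}, \textit{there is $e$ which issues exactly the $e$-correct requests}. We fix such an $e$. It is separating, so we may use the set $Y$ of Section 4.

\subsection{The structure on $Y$}

\begin{lemma}\label{LemInv}
Let $p,p_i,p_i'\in P$ satisfy $pp_i\cdot o=p_i'\cdot o$ for $1\leq i\leq r$. If $(p_1,\dots,p_r)\in R_e$, then $(p_1',\dots,p_r')\in R_e$.
\end{lemma}

\begin{proof}
We argue by induction on the largest length $n$ of the elements $p,p_i,p_i'$. The statement is empty for $n=0$. Let $q$ and the good tuple $(w_i,\gamma_i)$ witness that $(p_i)\in R_e$, and put $z_i=[w_i\cdot o,\gamma_i]$. The points $p_i'\cdot o=\rho(p)qz_i$ are distinct and lie in a translate of $Z_0$. By Lemma \ref{LemShort} (2), we can write $p_i'\cdot o=q'z_i'$ with $z_i'=[w_i'\cdot o,\gamma_i']$, where $q',w_i',\gamma_i'$ satisfy the bounds required for $(p_i')$ in Definition \ref{DefR}. It remains to show that $(w_i',\gamma_i')$ is good.

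The element $q'^{-1}\rho(p)q$ has norm at most $15n$ and sends $z_i$ to $z_i'$. By Lemma \ref{LemShort} (1), it acts on $Z$ as some $g\in E$ with $|g|\leq15n/100<n/2$. Take the expression \eqref{EqNFE} of $g$. By Lemma \ref{LemGlue} (1), we pass from $(z_i)$ to $(z_i')$ through a chain of tuples in $Z_0$. Each step is either the action of an element of $P\times C$ of length at most $|g|$, or an application of $\alpha^{\pm1}$.

All the $C$-coordinates in this chain have length at most $n/2+|g|<n$. So the steps $\alpha^{\pm1}$ only use requests issued at times less than $n$. We represent the $Y$-coordinates before and after such a step by the corresponding words of these requests. In this way every tuple of the chain gets representatives in $P\times C$ whose $P$-coordinates have length less than $n$. We check that each step preserves goodness.

The action of an element of $P\times C$ sends a good row to a good row, by the induction hypothesis. It sends a good column to a good column, since $\Uc$ is left-invariant. The maps $\alpha^{\pm1}$ cannot be applied to a good column, whose $C$-coordinates do not all lie in $\langle c\rangle$. When one of them is applied to a good row, all the entries have the same $C$-coordinate $c^m$, so only the request issued at time $m$ is used. This request is $e$-correct, hence the image is a good row.
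\end{proof}

We define a structure on $Y$ by
$$R^Y=\{(p_1\cdot o,\dots,p_r\cdot o):(p_1,\dots,p_r)\in R_e\}.$$
By Lemma \ref{LemInv}, membership in $R^Y$ can be tested on any representatives, and $Q$ acts by automorphisms. Goodness is therefore a property of tuples of points of $Z_0$.

\begin{lemma}\label{LemY}
The following holds.
\begin{enumerate}
\item A tuple of points of $Z_0$ belongs to $R^Y$ if and only if it is good. In particular, $j$ is an embedding of structures.
\item $\Age(Y)=\Age(\Mc)$.
\item For every isomorphism $\psi$ between finite substructures of $Y$, there is $p\in P$ such that $p\cdot j(y)=j(\psi(y))$ for all $y$ in the domain of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. If $q\in Q$ sends a good tuple into $Z_0$, then the image is good. This follows from the chain argument of Lemma \ref{LemInv}, where bounds on lengths are no longer needed. A tuple in $R^Y$ is a translate of a good tuple, so it is good if it lies in $Z_0$. Conversely, let $(p_i\cdot o)$ be a good tuple in $Z_0$. Lemma \ref{LemShort} (2) writes it as a translate of a tuple within the bounds of Definition \ref{DefR}. The latter tuple is good, so $(p_i)\in R_e$.

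Thus each set $[Y,\gamma]$ is a copy of the structure $Y$, and each set $[y,C]$ is a copy of $\Uc$.

$(2)$. Since $\Uc$ embeds in $Y$, we have $\Age(\Mc)\subset\Age(Y)$. By Lemma \ref{LemIrr}, it suffices to show that every irreducible substructure $\{p_1\cdot o,\dots,p_r\cdot o\}$ with $r\geq2$ points belongs to $\Age(\Mc)$. We use induction on $n=\max|p_i|\geq1$.

Any two of these points lie in a common translate of $Z_0$. By Lemma \ref{LemShort} (2), our structure is isomorphic to a substructure $\{[w_i\cdot o,\gamma_i]\}$ of $Z_0$ with $|w_i|\leq n/2$. By $(1)$ and irreducibility, any two points of this substructure share a coordinate. Hence all of them share the first coordinate, or all of them share the second one. In the first case, the structure embeds in $\Uc$. In the second case, it is isomorphic to $\{w_1\cdot o,\dots,w_r\cdot o\}$, and the induction hypothesis applies.

$(3)$. Choose reduced words $v_i,v_i'$ such that the points $v_i\cdot o$ enumerate the domain of $\psi$ and $\psi(v_i\cdot o)=v_i'\cdot o$. They form an $e$-correct request, which is therefore issued at some time $m$. Then $c^{-m}hc^m\in Q$ sends $[v_i\cdot o,1]$ to $[v_i'\cdot o,1]$ for all $i$. Take for $p$ a preimage under $\rho$.
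\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $\Lambda=\langle\Omega_e,t\rangle<\Gamma$ and $X=\Gamma/\Lambda$. By \eqref{Eqj} and the injectivity of $j$, we have $\varphi^{-1}(\Omega_e)=\Omega_e$. Every element of $\Gamma$ has the form $t^{-a}pt^b$ with $a,b\geq0$ and $p\in P$, and for an element of $\Lambda$ one can take $p\in\Omega_e$. If such an element equals $p'\in P$, then $a=b$ and $\varphi^a(p')=p$. Hence $\Lambda\cap P=\Omega_e$.

We may thus identify $Y$ with the $P$-orbit of the base point of $X$. The element $t$ acts on $Y$ as $j$, and $X$ is the increasing union of the sets $t^{-a}Y$. Transport the structure of $Y$ to each $t^{-a}Y$. These structures are compatible because $j$ is an embedding, so they define a structure on $X$. It is preserved by $t$. It is also preserved by each $p\in P$, which acts on $t^{-a}Y$ as $t^{-a}\varphi^a(p)t^a$.

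\smallskip
\noindent\textit{Homogeneity.} Every finite subset of $X$ is moved into $Y$ by a power of $t$. By Lemma \ref{LemY}, $\Age(X)=\Age(\Mc)$ and $\Gamma$ acts homogeneously on $X$. By Fra\"iss\'e's theorem, $X\simeq\Mc$.

\smallskip
\noindent\textit{Stabilizers.} Let $\mu_1,\mu_2\in P$ be preimages of two generators of $\Sigma$. Let $\Lambda'$ be generated by $t,u,\mu_1,\mu_2$ and $S\setminus A$. Since $\Omega_e=\Psi(\Omega_e)$, we have $\Lambda'\subset\Lambda$. By Proposition \ref{PropP}, for every $H<P$ the group $\Psi(H)$ is generated by $u,\mu_1,\mu_2$, $S\setminus A$ and $\varphi(H)=tHt^{-1}$. So $H\subset\Lambda'$ implies $\Psi(H)\subset\Lambda'$. Proposition \ref{PropFix} gives $\Omega_e\subset\Lambda'$, whence $\Lambda=\Lambda'$.

\smallskip
\noindent\textit{Faithfulness.} Suppose that $t^{-a}pt^b$ acts trivially on $X$. It sends $t^{-b}Y$ onto $t^{-a}Y$, so these sets are equal. As $j$ is not surjective, $a=b$. Hence $p$ and its conjugate $\varphi(p)$ act trivially on $X$. In particular, $\iota(p)=\rho(\varphi(p))$ acts trivially on $Y$, and so does $h^{-1}\iota(p)h$. If $p\neq1$, this last expression is reduced in $E$. Since $[o,d]$ is not in the domain of $\alpha$, Lemma \ref{LemGlue} (1) gives $h^{-1}\iota(p)h[o,d]\notin Z_0$, a contradiction. So $p=1$.
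\end{proof}

\begin{proof}[Proof of Theorem B]
The group $\Gamma$ was defined in Section 3 without reference to $\Mc$. Theorem \ref{ThmMain} gives $(1)\Rightarrow(3)$, and $(3)\Rightarrow(2)$ is clear.

Assume $(2)$ for a group $G$. The action is transitive, so we can name the points of $\Mc$ by words in the generators of $G$. Since $G$ is finitely presented and the stabilizer is finitely generated, the pairs of words naming the same point form a recursively enumerable set. Hence, for each $r$, the tuples of words naming an element of a given orbit in $\Mc^r$ form a recursively enumerable set. By homogeneity there are finitely many orbits in $\Mc^r$, so each of these sets is decidable. Equality and the relations of $\Mc$ are unions of orbits, hence they are decidable on names. Keeping the first name of each point, we obtain a computable copy of $\Mc$.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary C]
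Let $\Mc_2$ be the set $\N$ with no relation. For $n\geq3$, let $\Mc_n$ be the structure on $\N$ with symmetric binary relations $R_1,\dots,R_{n-2}$, where a pair $a<b$ belongs to $R_i$ if the $a$-th digit of $b$ in base $n-1$ is $i$. Any prescription of colours $0,\dots,n-2$ towards finitely many points is realized by a further point. By back-and-forth, $\Mc_n$ is free homogeneous. It is computable, and $\Mc_3$ is Rado's model of $\Rc$. So Theorem A follows from Theorems B and \ref{ThmSC}, and $\Mc_2$ gives the first assertion of Corollary C.

A homogeneous action on $\Mc_n$ has exactly $n$ orbits on ordered pairs. Each non-diagonal orbit is the edge set of a connected graph, so the action is primitive. Hence the point stabilizer provided by Theorem B is a finitely generated maximal subgroup with $n$ double cosets. It is core-free because the action is faithful.
\end{proof}

\section{Groups with solvable word problem}

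\begin{proof}[Proof of Theorem D]
Suppose that a finitely presented group acts faithfully and homogeneously on $\Mc$ with finitely generated stabilizers. We saw in the proof of Theorem B that one can decide whether two words name the same point. So the words that move some point can be enumerated, and these are the non-trivial words. The trivial words can be enumerated as well. Hence the group and its finitely generated subgroups have solvable word problem.

Conversely, let $G$ be finitely generated with solvable word problem, and let $B>G$ be given by Proposition \ref{PropB}. We repeat Section 3 without the letters $\xi_1,\xi_2$. That is, we take $S=A$, $k=|A|$ and $\varphi=\omega$, and we put
$$P=\Big\langle A\;\Big|\;\bigcup_{m\geq0}\omega^m(\Rel_0)\Big\rangle,\qquad\Gamma_G=\langle A,t\mid\Rel_0,\ tat^{-1}=\omega_a\ (a\in A)\rangle.$$
By \eqref{EqQ}, the identity of $A$ induces an isomorphism $\rho:P\to Q(P)$. Assertions $(1)$ to $(3)$ of Proposition \ref{PropP} follow as before. In particular, $G<B<Q(P)\simeq P<\Gamma_G$.

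Let us prove assertion $(4)$. A word on $A$ of length $n\geq1$ is trivial in $P$ if and only if it is trivial in $Q(P)$. The procedure in the proof of Lemma \ref{LemNF} reduces this question to computations in $B$ and to instances of the word problem of $E$ of length at most $n/50$. By the normal form in $E=(P\times C)*\langle h\rangle$, these reduce in turn to instances of the word problem of $P$ of length at most $n/50<n$. So the recursion terminates, and $P$ has solvable word problem.

Thus Proposition \ref{PropP} holds for $\Gamma_G$, and the proof of Theorem \ref{ThmMain} applies without change. It gives a faithful homogeneous action of the finitely presented group $\Gamma_G$ on $\Mc$, with point stabilizers generated by four elements.
\end{proof}

\begin{remark}
Our construction only controls the stabilizers of points. We do not know whether a hyperbolic group can act faithfully and homogeneously on $\Rc$ in such a way that the stabilizers of all finite sets are finitely generated.
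\end{remark}

\end{document}
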